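\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left(\begin{matrix}#3\\#4\end{matrix};#5\right)}

\begin{document}

\title[Moments of random matrices and recurrences in the size]
{Moments of random matrices and\\ recurrences in the matrix size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cunden, Mezzadri, O'Connell and Simm that the normalised complex moments of the Gaussian, Laguerre and Jacobi unitary ensembles are Meixner-Pollaczek, continuous dual Hahn and Wilson polynomials, with a functional equation and with all zeros on a critical line. One elementary lemma, common to the three ensembles, gives a three-term recurrence in the matrix size, valid for complex exponents from the outset. Solving the recurrence identifies the polynomials, and a summation by parts locates their zeros. In the Jacobi case the key step is to vary the size $n$ while keeping $\alpha_2$ and $\alpha_1+\alpha_2+2n$ fixed. The proof uses no formula for integer moments, no interpolation theorem, and no property of the hypergeometric polynomials other than their definition.
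\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main theorem of Cunden, Mezzadri, O'Connell and Simm~\cite{CMOS}, which describes the moments $\E\Tr|X_n|^k$ of the classical unitary ensembles as functions of $k\in\C$. For example, if $X_3$ is a $3\times3$ Laguerre matrix with parameter $\alpha=0$, then
\[
\frac{\E\Tr X_3^k}{\Gamma(k+1)}=\frac{K^2+10K+12}{4},\qquad K=k(k+1).
\]
The right-hand side is a continuous dual Hahn polynomial. It is invariant under $k\to-1-k$, and its four zeros have real part $-1/2$.

All of this can be read from one relation. For Laguerre matrices with parameter $\alpha$, the moments $M_j=\E\Tr X_j^k$ satisfy
\begin{equation}\label{eq:intro}
j(j+\alpha)\,(M_{j+1}-2M_j+M_{j-1})=k(k+1)\,M_j,\qquad M_0=0.
\end{equation}
Thus $M_n/M_1$ is a polynomial in $k(k+1)$, and its zeros are the Dirichlet eigenvalues of a symmetric difference operator. We show that the Jacobi moments obey the same relation on a quadratic lattice, and that these recurrences and their Gaussian counterpart have a short common derivation.

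\subsection{Earlier proofs}
The proof in~\cite[Section 4]{CMOS} has three stages. The integer moments are obtained separately for each ensemble, from the formula of Harer and Zagier~\cite{HZ}, from that of Hanlon, Stanley and Stembridge~\cite{HSS}, and from a recurrence in $k$ found by the method of Ledoux~\cite{Ledoux}. Carlson's theorem then extends the result to complex $k$. Finally, the zeros are located by orthogonality relations. In the Jacobi case one Wilson parameter is negative, and the relation required is due to Neretin~\cite{Neretin}.

A second route, the closest to ours, is taken in~\cite[Section 6]{CMOS}. There the Mellin transforms of products of two wavefunctions are matched with the tabulated recurrences of the Askey scheme. The argument is given for Hermite and Laguerre functions and omitted for Jacobi functions, and the zeros again rest on orthogonality.

Assiotis, Bedert, Gunes and Soor~\cite{ABGS} treated the Cauchy ensemble by a method that also covers the other three. They derive a difference equation in $k$ from a fourth order identity of Ledoux, and prove that its polynomial solution is unique up to a constant. Gisonni, Grava and Ruzza~\cite{GGR} recovered the Jacobi formula for integer $k$ from the Riemann--Hilbert problem for orthogonal polynomials. Rahman and Forrester~\cite{RF} obtained recurrences in $k$ from linear differential equations for the resolvent.

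\subsection{Recurrences in the matrix size}
The Gaussian and Laguerre recurrences that we use are known. Both appear in~\cite[Section 4]{CMOS} as consequences of the theorem, and~\eqref{eq:intro} is the starting point of recent work of Hutn\'ik~\cite{Hutnik}. Morozov and Shakirov~\cite{MS} had recorded the Gaussian one, and had computed Gaussian moments by linearising the Toda equation, which gives a recurrence in the size of the same shape as~\eqref{eq:intro}.

Our tools are classical as well. Lemma~\ref{lem:system} is the structure relation of the classical polynomials, in the traceless form used by Tracy and Widom~\cite{TW}, and its proof uses the factorisation method~\cite{IH}. The formula~\eqref{eq:first} for the derivative of the one-point function goes back to Haagerup and Thorbj\o rnsen~\cite{HT} and to Ledoux~\cite{Ledoux}.

What we add is the treatment of the Jacobi ensemble and the resulting uniform proof. If $n$ varies with $\alpha_1$ and $\alpha_2$ fixed, the Wilson polynomials in the theorem belong to a different family for each $n$. We fix $\alpha_2$ and $N=\alpha_1+\alpha_2+2n$ instead. After a M\"obius change of variable, the ensembles in this chain all have the same weight $y^{\alpha_2}(1+y)^{-N}$, that of a finite family of Romanovski polynomials~\cite{Romanovski}. The difference of consecutive moments, which is the statistic in the theorem, then comes from an eigenfunction of the operator $f\mapsto\sigma(\sigma f)''$ with $\sigma=y(1+y)$, and the eigenvalue is $k(k+1)$. The Laguerre ensemble is the same calculation with $\sigma=y$.

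\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:def} puts the three ensembles in a common form and defines the polynomials;
\item Section~\ref{sec:results} states the theorem, proves the identities for the one-point function, and applies them first to the Gaussian ensemble and then to the Laguerre and Jacobi ensembles.
\end{itemize}

\section{Notation and definitions}
\label{sec:def}

\subsection{The three ensembles}
Fix $n\geq1$ and real numbers $\alpha,\alpha_1,\alpha_2\geq0$. The eigenvalues $t_1,\dots,t_n$ of $X_n$ have joint density proportional to $\prod_{l<m}(t_l-t_m)^2\prod_l W(t_l)$. The weight $W(t)$ is $e^{-t^2/2}$ on $\R$ for the GUE, $t^\alpha e^{-t}$ on $\R_+$ for the LUE, and $(1-t)^{\alpha_1}t^{\alpha_2}$ on $(0,1)$ for the JUE.

For the GUE and LUE we put $y=t$. For the JUE we write $\alpha=\alpha_2$ and $N=\alpha_1+\alpha_2+2n$, and substitute $t=y/(1+y)$. Since
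\[
t_l-t_m=\frac{y_l-y_m}{(1+y_l)(1+y_m)},\qquad dt=\frac{dy}{(1+y)^2},
\]
in every case the points $y_1,\dots,y_n$ have density proportional to
\[
\prod_{l<m}(y_l-y_m)^2\prod_l w(y_l),
\]
with $w$ as in Table~\ref{tab:data}. In the notation of the table,
\begin{equation}\label{eq:pearson}
\sigma''=2\eps,\qquad \sigma w'=2gw,\qquad\text{where}\quad 2g(y)=\alpha-by,\quad b=N-\eps\alpha.
\end{equation}

\begin{table}[ht]
\begin{tabular}{cccccc}
\hline
Ensemble & $w(y)$ & Interval & $\sigma(y)$ & $\eps$ & Conventions\\
\hline\hline
GUE & $e^{-y^2/2}$ & $\R$ & $1$ & $0$ & $N=1$, $\alpha=0$\\
LUE & $y^\alpha e^{-y}$ & $\R_+$ & $y$ & $0$ & $N=1$\\
JUE & $y^\alpha(1+y)^{-N}$ & $\R_+$ & $y(1+y)$ & $1$ & $N=\alpha_1+\alpha_2+2n$, $\alpha=\alpha_2$\\
\hline
\end{tabular}
\caption{The three weights in the variable $y$.}
\label{tab:data}
\end{table}

We use the sequences
\begin{equation}\label{eq:lattice}
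\begin{aligned}
\lambda_j&=j(b-\eps j), & \mu_j&=\lambda_j+\alpha N=(j+\alpha)(N-\eps j),\\
e_j&=b-2\eps j, & d_j&=\lambda_{j+1}-\lambda_j=e_j-\eps=e_{j+1}+\eps.
\end{aligned}
\end{equation}
For the GUE and LUE these are simply $\lambda_j=j$, $\mu_j=j+\alpha$ and $d_j=e_j=1$. For the JUE, $d_j=\alpha_1+2(n-j)-1$. In all cases $d_j,e_j>0$ for $0\leq j<n$, and $\lambda_j,\mu_j>0$ for $1\leq j\leq n$.

If $q$ is a polynomial, the \emph{degree} and the \emph{coefficients} of the function $q\sqrt w$ mean those of $q$. Let $0\leq j<n$. The product of two such functions is integrable if their degrees add up to at most $2j$. If the degrees add up to less than $2j$, then $\sigma$ times the product vanishes at both ends of the interval. (For the JUE the two expressions are $O(y^{-1-d_j})$ and $O(y^{-d_j})$ at infinity.) In particular there are orthonormal functions $\phi_0,\dots,\phi_{n-1}$, where $\phi_j$ has degree $j$ and a positive leading coefficient. Set
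\[
\rho_j=\phi_0^2+\dots+\phi_{j-1}^2\quad(1\leq j\leq n),\qquad\rho_0=0.
\]
We need two textbook facts, valid for any weight~\cite[Chapter 5]{Forrester}. The first is that $\rho_n$ is the one-point function:
\begin{equation}\label{eq:onepoint}
\E\sum_{l=1}^n f(y_l)=\int f\rho_n\,dy.
\end{equation}
The second is the Christoffel-Darboux formula
\begin{equation}\label{eq:CD}
\rho_j=a_j\,(\phi_j'\phi_{j-1}-\phi_j\phi_{j-1}')\qquad(1\leq j<n),
\end{equation}
where $a_j$ is the leading coefficient of $\phi_{j-1}$ divided by that of $\phi_j$.

\subsection{Hypergeometric orthogonal polynomials}
Write $(c)_r=c(c+1)\cdots(c+r-1)$. A hypergeometric series with first parameter $-m$ is understood as a sum over $0\leq r\leq m$. The Meixner-Pollaczek polynomials that we need, the continuous dual Hahn polynomials and the Wilson polynomials are defined by~\cite[Sections 9.7, 9.3, 9.1]{KLS}
\begin{align*}
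P^{(1)}_m(x;\pi/2)&=(m+1)\,i^m\,\hyp21{-m,\,1+ix}{2}{2},\\
\frac{S_m(x^2;a,b,c)}{(a+b)_m(a+c)_m}&=\hyp32{-m,\,a+ix,\,a-ix}{a+b,\,a+c}{1},\\
\frac{W_m(x^2;a,b,c,d)}{(a+b)_m(a+c)_m(a+d)_m}&=\hyp43{-m,\,m+a+b+c+d-1,\,a+ix,\,a-ix}{a+b,\,a+c,\,a+d}{1}.
\end{align*}
In these three lines only, $a,b,c,d$ are free parameters.

\section{Unitary ensembles}
\label{sec:results}

As in~\cite{CMOS}, let $\zeta_{X_n}(s)=\Tr|X_n|^{-s}$ and
\[
\xi_n(s)=\begin{cases}
\dfrac{2^{2s}}{\Gamma(1/2-2s)}\,\E\,\zeta_{X_n}(4s)&\text{(GUE)},\\[3mm]
\dfrac{1}{\Gamma(1+\alpha-s)}\,\E\,\zeta_{X_n}(s)&\text{(LUE)},\\[3mm]
\dfrac{\Gamma(1+\alpha_1+\alpha_2+2n-s)}{\Gamma(1+\alpha_2-s)}\,\E\bigl(\zeta_{X_n}(s)-\zeta_{X_n}(s-1)\bigr)&\text{(JUE)}.
\end{cases}
\]
The expectations converge when $\re s$ is less than $1/4$, $\alpha+1$ and $\alpha_2+1$, respectively. Elsewhere $\xi_n$ is defined by analytic continuation.

\begin{theorem}[{\cite[Theorem 4.1]{CMOS}}]\label{thm:main}
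Let $x=i(1/2-s)$. For every $n\geq1$,
\[
\xi_n(s)=\begin{cases}
\dfrac{i^{1-n}}{\sqrt\pi}\,P^{(1)}_{n-1}(2x;\pi/2)&\text{\rm(GUE)},\\[3mm]
\dfrac{1}{\Gamma(n)\Gamma(\alpha+n)}\,S_{n-1}\bigl(x^2;\tfrac32,\tfrac12,\alpha+\tfrac12\bigr)&\text{\rm(LUE)},\\[3mm]
(-1)^{n-1}(\alpha_1+n)\,\dfrac{\Gamma(\alpha_1+\alpha_2+n+1)}{\Gamma(n)\Gamma(\alpha_2+n)}\\[2mm]
\qquad\times\,W_{n-1}\bigl(x^2;\tfrac32,\tfrac12,\alpha_2+\tfrac12,\tfrac12-\alpha_1-\alpha_2-2n\bigr)&\text{\rm(JUE)}.
\end{cases}
\]
For the GUE $\xi_n(1-s)=(-1)^{n-1}\xi_n(s)$, and for the LUE and JUE $\xi_n(1-s)=\xi_n(s)$. In each case every zero of $\xi_n$ has $\re s=1/2$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{The one-point function}
For a sequence $z_0,\dots,z_n$ define
\begin{equation}\label{eq:T}
(Tz)_j=\frac{\lambda_j\mu_j}{e_j}\left(\frac{z_{j+1}-z_j}{d_j}-\frac{z_j-z_{j-1}}{d_{j-1}}\right),\qquad 1\leq j<n.
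\end{equation}
Up to the factor $2\lambda_j\mu_j$, this is the second divided difference on the lattice $(\lambda_j)$. For the LUE it is the operator on the left of~\eqref{eq:intro}.

\begin{prop}\label{prop:density}
For $1\leq j<n$,
\begin{align}
\rho_j-y\rho_j'&=j(\rho_{j+1}-\rho_{j-1})&&\text{\rm(GUE)},\label{eq:densG}\\
\sigma(\sigma\rho_j)''&=(T\rho)_j&&\text{\rm(LUE, JUE)}.\label{eq:densLJ}
\end{align}
\end{prop}

Fix $j$ with $1\leq j<n$, and write $u=\phi_j$, $v=\phi_{j-1}$ and $a=a_j$.

\begin{lem}\label{lem:system}
There is a linear polynomial $h$ with $h'=-e_j/2$ such that
\begin{equation}\label{eq:system}
\sigma u'=hu+ad_jv,\qquad \sigma v'=-hv-ad_{j-1}u,
\end{equation}
and
\begin{equation}\label{eq:const}
h^2-g^2+\lambda_j\sigma=a^2d_jd_{j-1}.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:pearson}, if $r$ has degree $m$, then $\sigma r'$ has degree at most $m+1$, and its coefficient of $y^{m+1}$ is $\eps m-b/2=-e_m/2$ times the leading coefficient of $r$. Euclidean division therefore gives an $h$ with $h'=-e_j/2$ such that $\sigma u'-hu$ has degree less than $j$. For any $r$ of degree less than $j$, integration by parts gives
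\[
\int(\sigma u'-hu)\,r\,dy=-\int u\,\bigl(\sigma r'+(\sigma'+h)r\bigr)\,dy.
\]
The last bracket has degree at most $\deg r+1$, so the integral vanishes if $\deg r<j-1$. If $r=v$, the coefficient of $y^j$ in the bracket is $-e_{j-1}/2+2\eps-e_j/2=-d_j$ times the leading coefficient of $v$, so the right-hand side equals $ad_j$. This proves the first equation in~\eqref{eq:system}.

Write $u=p\sqrt w$. The operator $Lq=w^{-1}(\sigma wq')'=\sigma q''+(\sigma'+2g)q'$ does not raise the degree of a polynomial, and $\int(Lp)qw\,dy=\int p(Lq)w\,dy=0$ for $\deg q<j$. Hence $Lp$ is a multiple of $p$, and leading coefficients show that $Lp=(\eps j-\lambda_j)p$. As $h'=g'+\eps j$, we obtain
\[
\sigma(\sigma u')'=\bigl(\sigma Lp+(\sigma g'+g^2)p\bigr)\sqrt w=\bigl(g^2+\sigma(h'-\lambda_j)\bigr)u.
\]
Now apply $\sigma\frac{d}{dy}+h$ to $ad_jv=\sigma u'-hu$:
\[
ad_j(\sigma v'+hv)=\sigma(\sigma u')'-(\sigma h'+h^2)u=-(h^2-g^2+\lambda_j\sigma)\,u.
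\]
The left-hand side has degree at most $j$, so the polynomial $h^2-g^2+\lambda_j\sigma$ is constant, and $\sigma v'+hv$ is a multiple of $u$. Its coefficient of $y^j$ is $-(e_{j-1}+e_j)/2=-d_{j-1}$ times the leading coefficient of $v$. Thus $\sigma v'+hv=-ad_{j-1}u$, and~\eqref{eq:const} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
By~\eqref{eq:CD} and~\eqref{eq:system},
\begin{equation}\label{eq:quad}
\sigma\rho_j=2ah\,uv+a^2(d_{j-1}u^2+d_jv^2).
\end{equation}
On differentiating, the terms that contain $u'$ or $v'$ add up to $-2a\sigma v'u'+2a\sigma u'v'=0$, again by~\eqref{eq:system}. What remains is
\begin{equation}\label{eq:first}
(\sigma\rho_j)'=-ae_j\,uv.
\end{equation}

For the GUE, $h'=g'$, so~\eqref{eq:const} forces $h=g=-y/2$ and $a^2=j$. Then~\eqref{eq:quad} and~\eqref{eq:first} give $\rho_j-y\rho_j'=j(u^2+v^2)$, which is~\eqref{eq:densG}.

For the LUE and JUE, the coefficients of $y$ and $1$ in~\eqref{eq:const} give
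\[
e_jh(0)=\lambda_j+\alpha b/2,\qquad a^2d_jd_{j-1}=h(0)^2-\alpha^2/4.
\]
Since $b^2-e_j^2=4\eps\lambda_j$, it follows that $a^2e_j^2d_jd_{j-1}=\lambda_j(\lambda_j+\alpha b+\eps\alpha^2)=\lambda_j\mu_j$. We differentiate~\eqref{eq:first} and use~\eqref{eq:system} once more:
\[
\sigma(\sigma\rho_j)''=a^2e_j\,(d_{j-1}u^2-d_jv^2)=\frac{\lambda_j\mu_j}{e_j}\left(\frac{u^2}{d_j}-\frac{v^2}{d_{j-1}}\right).
\]
This is~\eqref{eq:densLJ}, because $u^2=\rho_{j+1}-\rho_j$ and $v^2=\rho_j-\rho_{j-1}$.
\end{proof}

\subsection{Gaussian unitary ensemble}
Put $k=-2s$. For $\re k>-1/2$ let $M_j=\int|y|^{2k}\rho_j\,dy$, so that
\[
M_0=0,\qquad M_1=\frac{2^k\,\Gamma(k+1/2)}{\sqrt\pi},\qquad M_n=\E\,\zeta_{X_n}(4s).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main} for the GUE]
Multiply~\eqref{eq:densG} by $|y|^{2k}$ and integrate by parts. We find that $z_j=M_j/M_1$ satisfies
\begin{equation}\label{eq:recG}
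j(z_{j+1}-z_{j-1})=2(k+1)z_j\quad(1\leq j<n),\qquad z_0=0,\quad z_1=1.
\end{equation}
For every $k\in\C$ the unique solution of~\eqref{eq:recG} is
\[
z_j(k)=\sum_{r\geq0}2^r\binom kr\binom j{r+1}=j\;\hyp21{1-j,\,-k}{2}{2}.
\]
Indeed, this follows by substitution from the two identities
\begin{gather*}
j\left[\binom{j+1}{r+1}-\binom{j-1}{r+1}\right]=2(r+1)\binom j{r+1}+r\binom jr,\\
(r+1)\binom k{r+1}=(k-r)\binom kr.
\end{gather*}
Hence $\xi_n(s)=z_n(k)/\sqrt\pi$. This is the stated formula, since $1+2ix=-k$.

The sequence $(-1)^{j-1}z_j(-2-k)$ also solves~\eqref{eq:recG}, which gives the functional equation. Finally, suppose that $z_n(k)=0$, so that $n\geq2$. Multiply~\eqref{eq:recG} by $\bar z_j/j$, take real parts and sum over $j$. The sum telescopes:
\[
2\re(k+1)\sum_{j=1}^{n-1}\frac{|z_j|^2}{j}=\re(z_n\bar z_{n-1})=0.
\]
As $z_1=1$, we conclude that $\re k=-1$, that is, $\re s=1/2$.
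\end{proof}

\subsection{Laguerre and Jacobi unitary ensembles}
Put $k=-s$. For $\re k>-\alpha-1$ let
\[
f(y)=y^k(1+\eps y)^{-k-1},\qquad M_j=\int_0^\infty f\rho_j\,dy.
\]
In terms of the eigenvalue $t$, the function $f$ is $t^k$ for the LUE and $t^k-t^{k+1}$ for the JUE. By~\eqref{eq:onepoint}, $M_n$ is therefore the expectation in the definition of $\xi_n(s)$. We have $M_0=0$, and $M_1=\int fw\,dy\big/\int w\,dy$ is a ratio of gamma or beta integrals:
\begin{equation}\label{eq:M1}
\frac{M_1}{\lambda_1\mu_1}=\frac{\Gamma(k+\alpha+1)}{\Gamma(\alpha+2)}\times
\begin{cases}1&\text{(LUE)},\\ \Gamma(N-1)/\Gamma(k+N+1)&\text{(JUE)}.\end{cases}
\end{equation}

\begin{prop}\label{prop:rec}
For $1\leq j<n$ we have $(TM)_j=k(k+1)M_j$.
\end{prop}

\begin{proof}
Differentiating $\sigma f=y^{k+1}(1+\eps y)^{-k}$ twice gives $\sigma(\sigma f)''=k(k+1)f$. By~\eqref{eq:densLJ} and two integrations by parts,
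\[
(TM)_j=\int_0^\infty\sigma f\,(\sigma\rho_j)''\,dy=\int_0^\infty(\sigma f)''\,\sigma\rho_j\,dy=k(k+1)M_j.
\]
The boundary terms $\sigma f(\sigma\rho_j)'$ and $(\sigma f)'\sigma\rho_j$ are $O(y^{\re k+\alpha+1})$ at $0$. At infinity they are exponentially small for the LUE and $O(y^{-1-d_j})$ for the JUE.
\end{proof}

We solve this recurrence in the Newton basis of the lattice $(\lambda_j)$.

\begin{lem}\label{lem:solve}
For every $k\in\C$, the unique solution of $Tz=k(k+1)z$ with $z_0=0$ and $z_1=\lambda_1\mu_1$ is
\begin{equation}\label{eq:sol}
z_j(k)=\lambda_j\mu_j\sum_{r=0}^{j-1}\;\prod_{l=1}^{r}\frac{(k-l)(k+l+1)(\lambda_j-\lambda_l)}{l(l+1)\,\mu_{l+1}},\qquad 0\leq j\leq n.
\end{equation}
\end{lem}

\begin{proof}
Uniqueness is clear. For $r\geq0$ let
\[
B_r(j)=\prod_{l=0}^{r-1}(\lambda_j-\lambda_l)=\prod_{l=0}^{r-1}(j-l)\bigl(b-\eps(j+l)\bigr),\quad
C_r(j)=\prod_{l=1}^{r}(j+1-l)\bigl(b-\eps(j+l)\bigr).
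\]
Then
\begin{align*}
B_{r+1}(j+1)-B_{r+1}(j)&=(r+1)\,d_j\,C_r(j),\\
\lambda_j\bigl(C_r(j)-C_r(j-1)\bigr)&=r\,e_j\,B_r(j),
\end{align*}
because, once common factors are removed, these read
\begin{align*}
(j+1)\bigl(b-\eps(j+r+1)\bigr)-(j-r)(b-\eps j)&=(r+1)d_j,\\
j\bigl(b-\eps(j+r)\bigr)-(j-r)(b-\eps j)&=re_j.
\end{align*}
Hence $TB_{r+1}=r(r+1)U_r$, where $U_r(j)=\mu_jB_r(j)$. Since $\mu_j-\mu_r=\lambda_j-\lambda_r$, we have $U_r=B_{r+1}+\mu_rB_r$, and so
\[
TU_r=r(r+1)U_r+r(r-1)\mu_rU_{r-1}\qquad(r\geq1).
\]
Note that $U_r(j)=0$ for $0\leq j<r$. Thus $z=\sum_{r=1}^nc_rU_r$ has $z_0=0$, and it satisfies $Tz=k(k+1)z$ provided that
\[
r(r+1)\mu_{r+1}c_{r+1}=\bigl(k(k+1)-r(r+1)\bigr)c_r=(k-r)(k+r+1)c_r\qquad(1\leq r<n).
\]
The choice $c_1=1$ gives~\eqref{eq:sol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the LUE and JUE]
Proposition~\ref{prop:rec} and Lemma~\ref{lem:solve} give $M_n=M_1z_n(k)/(\lambda_1\mu_1)$. By~\eqref{eq:M1},
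\begin{equation}\label{eq:xi}
\xi_n(s)=\frac{z_n(k)}{\Gamma(\alpha+2)}\quad\text{(LUE)},\qquad
\xi_n(s)=\frac{\Gamma(N-1)\,z_n(k)}{\Gamma(\alpha+2)}\quad\text{(JUE)}.
\end{equation}
This is a polynomial in $k(k+1)=s(s-1)$, which proves the functional equation.

The ratio $(\lambda_n-\lambda_l)/\mu_{l+1}$ equals $(n-l)/(l+1+\alpha)$ for the LUE. For the JUE it has the further factor $(n+\alpha_1-l)/(N-l-1)$. So~\eqref{eq:sol} says that $z_n(k)$ equals
\begin{align*}
&n(n+\alpha)\;\hyp32{1-n,\,1-k,\,2+k}{2,\,2+\alpha}{1}&&\text{(LUE)},\\
&n(n+\alpha)(n+\alpha_1)(N-n)\;\hyp43{1-n,\,1-n-\alpha_1,\,1-k,\,2+k}{2,\,2+\alpha,\,2-N}{1}&&\text{(JUE)}.
\end{align*}
Since $\frac32+ix=1-k$ and $\frac32-ix=2+k$, these are the series defining the polynomials $S_{n-1}$ and $W_{n-1}$ of the theorem. The constants in~\eqref{eq:xi} become the stated ones by
\[
(2)_{n-1}(2+\alpha)_{n-1}=n(n+\alpha)\frac{\Gamma(n)\Gamma(\alpha+n)}{\Gamma(\alpha+2)},\qquad
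(2-N)_{n-1}=(-1)^{n-1}\frac{\Gamma(N-1)}{\Gamma(N-n)}.
\]

Finally, suppose that $z_n(k)=0$, so that $n\geq2$. Multiply $(Tz)_j=k(k+1)z_j$ by $e_j\bar z_j/(\lambda_j\mu_j)$ and sum by parts, using $z_0=z_n=0$:
\[
k(k+1)\sum_{j=1}^{n-1}\frac{e_j}{\lambda_j\mu_j}\,|z_j|^2=-\sum_{j=0}^{n-1}\frac{|z_{j+1}-z_j|^2}{d_j}.
\]
Both sums are positive, since $z_1\neq0$. Hence $k(k+1)$ is a negative real number, and either $\re k=-1/2$ or $k\in(-1,0)$. In the second case $M_n$ is a convergent integral of a positive function, which contradicts $z_n(k)=0$. Therefore $\re s=1/2$.
\end{proof}

\begin{rmk}
For the JUE and $j<n$, the function $\rho_j$ is the one-point function, in the variable $y$, of the Jacobi ensemble of size $j$ with parameters $\alpha_1+2(n-j)$ and $\alpha_2$. The recurrence therefore reaches the given ensemble from smaller ones with a larger first parameter. This is why the finitely many functions $\phi_0,\dots,\phi_{n-1}$ suffice. The inequalities $d_j>0$, which make them square integrable, also supply the positivity in the last step, and so replace the orthogonality relation for Wilson polynomials with a negative parameter.
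\end{rmk}

\begin{thebibliography}{99}

\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor, \emph{Moments of generalized Cauchy random matrices and continuous-Hahn polynomials}, Nonlinearity \textbf{34} (2021); arXiv:2009.04752.

\bibitem{CMOS} F. D. Cunden, F. Mezzadri, N. O'Connell and N. Simm, \emph{Moments of random matrices and hypergeometric orthogonal polynomials}, Commun. Math. Phys. \textbf{369} (2019), 1091--1145; arXiv:1805.08760.

\bibitem{Forrester} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{GGR} M. Gisonni, T. Grava and G. Ruzza, \emph{Jacobi ensemble, Hurwitz numbers and Wilson polynomials}, Lett. Math. Phys. \textbf{111} (2021); arXiv:2011.04082.

\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{Random matrices with complex Gaussian entries}, Expo. Math. \textbf{21} (2003), 293--337.

\bibitem{HSS} P. J. Hanlon, R. P. Stanley and J. R. Stembridge, \emph{Some combinatorial aspects of the spectra of normally distributed random matrices}, Contemp. Math. \textbf{138} (1992), 151--174.

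\bibitem{HZ} J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986), 457--485.

\bibitem{Hutnik} O. Hutn\'ik, \emph{Dimension monotonicity in Laguerre ensembles I: fractional moments and shape transitions in the unitary case}, arXiv:2608.12147 (2026).

\bibitem{IH} L. Infeld and T. E. Hull, \emph{The factorization method}, Rev. Mod. Phys. \textbf{23} (1951), 21--68.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{Ledoux} M. Ledoux, \emph{Differential operators and spectral distributions of invariant ensembles from the classical orthogonal polynomials. The continuous case}, Electron. J. Probab. \textbf{9} (2004), 177--208.

\bibitem{MS} A. Morozov and Sh. Shakirov, \emph{Exact 2-point function in Hermitian matrix model}, J. High Energy Phys. \textbf{12} (2009), 003; arXiv:0906.0036.

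\bibitem{Neretin} Yu. A. Neretin, \emph{Beta-integrals and finite orthogonal systems of Wilson polynomials}, Sb. Math. \textbf{193} (2002), 1071--1089.

\bibitem{RF} A. A. Rahman and P. J. Forrester, \emph{Linear differential equations for the resolvents of the classical matrix ensembles}, arXiv:1908.04963.

\bibitem{Romanovski} V. Romanovski, \emph{Sur quelques classes nouvelles de polyn\^omes orthogonaux}, C. R. Acad. Sci. Paris \textbf{188} (1929), 1023--1025.

\bibitem{TW} C. A. Tracy and H. Widom, \emph{Fredholm determinants, differential equations and matrix models}, Commun. Math. Phys. \textbf{163} (1994), 33--72.

\end{thebibliography}

\end{document}
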